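\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\PN}{\mathbb P_N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\Seff}{S_{\mathrm{eff}}}
\newcommand{\logit}{\operatorname{logit}}

\title{An estimator that is efficient at every point of the gene-environment independence model for case-control studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study logistic regression in case-control studies when gene and environment are independent in the population and both of their distributions are unknown. We find the efficiency bound for the log odds ratios at every point of this model, and construct one estimator that is regular and attains the bound at all of them. The covariates may take values in arbitrary standard Borel spaces, and the regressors need only two moments. No smoothing is used, and the intercept need not be identifiable. When one of the two factors has no effect, ordinary logistic regression is efficient, even if the prevalence is known to lie in an arbitrarily short interval. For bounded regressors the results include the rare disease limit. We also show that the nonparametric maximum likelihood estimator can be computed by matrix scaling, and give explicit conditions under which it is efficient for all the coefficients, including the intercept.

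\medskip\noindent
\emph{Keywords:} case-control study; gene-environment interaction; identifiability; matrix scaling; semiparametric efficiency
\end{abstract}

\section{Introduction}

A case-control study draws $N_1$ diseased and $N_0$ healthy subjects from a population and records their covariates. If the covariate distribution is unrestricted, the logistic intercept cannot be estimated, and ordinary logistic regression is efficient for the other coefficients (Prentice and Pyke (1979), Breslow \emph{et al.} (2000)). In genetic studies one can often assume that the gene $G$ and the environment $E$ are independent in the population, and better estimators may then exist.

The problem we consider is the following. Write $X=(G,E)$ and suppose that the disease indicator $D$ satisfies
\begin{equation}\label{model}
\logit\Pr(D=1\mid X)=\beta_c+\theta\T z(X),\qquad G\text{ and }E\text{ independent},
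\end{equation}
where $z$ is a known vector of regressors. The standard example is $z=(g,e,ge)\T$ and $\theta=(\beta_1,\beta_2,\beta_3)\T$. Chatterjee and Carroll (2005) proposed a profile likelihood estimator for discrete $G$. Ma (2010) allowed a parametric law for $G$, constructed an efficient estimator from a root-$N$ consistent starting value, and conjectured that the profile estimator is also efficient. For likelihood theory with parametric genetic models, see also Lin and Zeng (2006). Stalder \emph{et al.} (2017) left both distributions unspecified and used a pseudo-likelihood, whose variance Wang and Asher (2019) reduced further. These two papers treat the prevalence as known or negligible. The work closest to ours is Liang \emph{et al.} (2019), who obtained an efficient estimator with both distributions unspecified, using kernel smoothing for continuous covariates.

The efficiency theorems for unknown prevalence require $\beta_c$ to be identified and the information matrix to be nonsingular. Both requirements fail when the gene has no effect, which is the usual null hypothesis, and they can fail elsewhere. For contingency tables, the role of the unknown prevalence was examined by Chen and Chen (2011) and Luo \emph{et al.} (2019).

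In this paper we give an efficiency theorem that needs neither requirement, no model for $G$, and no smoothness. Section~\ref{sec:data} shows that the points of the model are of four types. Section~\ref{sec:est} gives the bound for each type and a single estimator that attains it everywhere (Theorem~\ref{th1}). It also proves the efficiency of the nonparametric maximum likelihood estimator (Theorem~\ref{th2}). Section~\ref{sec:ex} contains examples and Section~\ref{sec:conc} discusses the limits of the results. Longer proofs are in the Appendix.

Our main tool is a linearization of the empirical matrix scaling problem. The idea of working in empirical $L^2$ norms, which avoids smoothness, is due to Rigollet and Stromme (2022). Gonz\'alez-Sanz and Hundrieser (2023) used it to prove central limit theorems for a fixed bounded kernel, bounded test functions and independent samples. We prove the version needed here, in which the kernel is estimated, the test functions are unbounded, and the two samples are paired. The projection on additive functions that appears in the limit is familiar from Bickel \emph{et al.} (1991).

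\section{Case-control data and the prevalence}\label{sec:data}

Let $G$ and $E$ take values in standard Borel spaces, and let $P_0$ and $P_1$ be the laws of $X$ among controls and cases. We observe independent samples of sizes $N_0$ and $N_1$ from them. Throughout, $N=N_0+N_1\to\infty$ with $\rho=N_1/N\in(0,1)$ fixed.

Following Ma (2010), let $P$ be the law of $(D,X)$ in the hypothetical population in which $P(D=1)=\rho$ and $X$ given $D=d$ has law $P_d$. We write $Pf$ for an expectation, $P^X,P^G,P^E$ for the marginals, and $\PN$ for the empirical measure. We do not treat the sample as i.i.d.\ from $P$. We use only that the observations are independent and that $\PN f$ has mean $Pf$.

Put $Z=(1,z\T)\T$. Under \eqref{model}, for some $\xi=(\kappa,\theta\T)\T$,
\begin{equation}\label{mu}
\mu:=P(D=1\mid X)=\frac{e^{\xi\T Z}}{1+e^{\xi\T Z}},\qquad L:=\frac{dP_1}{dP_0}=\frac{1-\rho}{\rho}\,e^{\xi\T Z}.
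\end{equation}
If the prevalence is $s$, then the population law of $X$ is $F_s=(1-s)P_0+sP_1$, and $\beta_c=\kappa+\logit s-\logit\rho$.

Let $J\subset[0,1]$ be an interval, with more than one point, that is known to contain the prevalence. The model $\cP_J$ consists of all $P$ such that \eqref{mu} holds, $P(ZZ\T)$ is finite and nonsingular, and
\[
\cS=\{s\in J: F_s\text{ is a product measure}\}
\]
is not empty. The choice $J=(0,1)$ gives model \eqref{model} with nothing known about the prevalence. The value $s=0$ is the rare disease limit, in which $G$ and $E$ are independent among controls. \emph{If $J$ contains $0$ or $1$, we assume that $z$ is bounded.} There are no other assumptions.

Define the following functions of $x$, which depend on $\vartheta=(\xi,s)$:
\[
w_s=\frac{(1-s)(1-\mu)}{1-\rho}+\frac{s\mu}{\rho},\qquad R_s=\frac{sL}{1-s+sL},\qquad K_s=\frac{L-1}{1-s+sL},\qquad W_s=(\mu-R_s)Z,
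\]
and let $c_\vartheta=-\log w_s$. Here $R_s$ is the disease risk in the population. Direct calculation gives
\begin{equation}\label{id}
\begin{gathered}
F_s=w_sP^X,\qquad F_{s+\delta}=(1+\delta K_s)F_s,\qquad R_s=s+s(1-s)K_s,\qquad R_\rho=\mu,\\
\dot c_\vartheta:=\partial c_\vartheta/\partial\vartheta=(W_s\T,-K_s)\T .
\end{gathered}
\end{equation}
Near any $(\xi,s)$ with $s\in J$, the functions $c_\vartheta$, $R_s$ and $K_s$ are uniformly bounded, their first derivatives in $\vartheta$ are bounded by $C|Z|$, and those of $W_s$ by $C|Z|^2$. Here and below $C$ is a generic constant. For $0<s<1$ these bounds hold even when $z$ is unbounded, which is why two moments suffice.

Call a function \emph{additive} if it equals $u(g)+v(e)$ almost everywhere.

\begin{lemma}\label{types}
Every $P\in\cP_J$ is of exactly one of four types.
\begin{itemize}
\item Null: $\theta\T z$ is a function of $g$ alone or of $e$ alone, and $\cS=J$.
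\item Simple: $\cS=\{s\}$, and $K_s$ is not additive.
\item Double: $\cS=\{s\}$, and $K_s=u(g)+v(e)$ with neither $u$ nor $v$ constant.
\item Twin: $\cS=\{s,s'\}$ with $s\ne s'$, and neither $K_s$ nor $K_{s'}$ is additive.
\end{itemize}
\end{lemma}

\begin{proof}
The signed measure $\Psi(t)=F_t-F_t^G\otimes F_t^E$ has zero marginals and is a polynomial of degree at most two in $t$. Its roots in $J$ form $\cS$. Fix $s\in\cS$. For bounded $a(g)$ and $b(e)$ with mean zero under $F_s$, \eqref{id} gives
\begin{equation}\label{quad}
\Psi(s+\delta)(ab)=\delta F_s(K_sab)-\delta^2F_s(K_sa)F_s(K_sb).
\end{equation}
Such products $ab$ determine a measure with zero marginals. An integrable function is additive if and only if it is orthogonal to all of them under the product measure $F_s$. Hence $s$ is a simple root exactly when $K_s$ is not additive.

If $K_s$ is additive, then, since $F_sK_s=0$, we may write $K_s=u+v$ with $u$ and $v$ bounded and centred. In that case $\Psi(s+\delta)=-\delta^2uvF_s$, which vanishes identically if and only if $u=0$ or $v=0$. Since $K_s$ is a strictly increasing function of $\theta\T z$, this is the null case. Otherwise $\Psi$ has at most two roots, counted with multiplicity.
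\end{proof}

Thus $\beta_c$ is not identified at null and twin points, and we shall see that its score is a nuisance score at double points. The parameter $\theta$ is always identified.

\section{A semiparametric efficient estimator}\label{sec:est}

\subsection{Geometric approach}

A \emph{path} through $P$ is a family $P^\epsilon\in\cP_J$, $\epsilon\ge0$, that starts at $P$, is differentiable in quadratic mean at $\epsilon=0$, and admits prevalences $s_\epsilon$ in a compact subset of $J$. Its score $f$ satisfies $P(f\mid D)=0$. An estimator $T_N$ is \emph{regular} at $P$ if, under case-control sampling from $P^\epsilon$ with $\epsilon=N^{-1/2}$, the law of $\sqrt N\{T_N-\theta(P^\epsilon)\}$ has a limit that does not depend on the path. Different paths may approach different elements of $\cS$, and the bound must account for all of them.

Let $\cA$ be the space of additive functions in $L^2(P^X)$. It is closed, because $P^X$ has a density bounded above and away from zero with respect to a product measure. Write $f^\perp$ for the residual of $f$ after projection on $\cA$. Let $\Lambda$ be the closed linear span of
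\[
\cA,\qquad K_s\quad(s\in\cS),\qquad\text{the components of }(R_s-R_{s'})Z\quad(s,s'\in\cS),
\]
together with $K_s^2$ if $P$ is double. Let $W^*$ be the residual of $W_s$ after projection on $\Lambda$. It does not depend on the choice of $s\in\cS$. Define
\begin{equation}\label{seff}
\Seff=(D-\mu)Z+W^*,\qquad I=P\{\mu(1-\mu)ZZ\T\},\qquad \Gamma=P(W^*W^{*\mathrm T}).
\end{equation}
Then $P(\Seff\Seff\T)=I+\Gamma$. The matrix $I$ is the information of ordinary logistic regression, and $\Gamma$ is what independence adds. Let $\phi$ be the $\theta$-part of $(I+\Gamma)^{-1}\Seff$, and let $V=P(\phi\phi\T)$, which is the $\theta$-block of $(I+\Gamma)^{-1}$. At simple points this is the usual bound, the one studied by Liang \emph{et al.} (2019).

\subsection{Construction of the estimator}\label{sec:con}

Let $\nu_N$ be the uniform measure on the $N^2$ pairs $(G_i,E_j)$, and regard functions of $x$ as $N\times N$ arrays. An array is additive if it has the form $y_{ij}=u_i+v_j$. For any array $c$ there is a unique additive $y$ such that all row and column means of $\varpi=e^{c+y}$ equal one. It is found by normalizing rows and columns alternately (Sinkhorn (1964)). This $y$ attains the minimum in
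\[
\Phi_N(c)=\min_{y\text{ additive}}\{\log\nu_Ne^{c+y}-\nu_Ny\}.
\]
For $c=c_\vartheta$, write $\Pi_\vartheta f=\nu_N(\varpi f)$. The measure $\Pi_\vartheta$ has the empirical laws of $G$ and $E$ as its marginals, so $\Pi_\vartheta f=\PN f$ for additive $f$.

This scaling gives the profile likelihood. Take the retrospective likelihood, with the laws of $G$ and $E$ carried by the observed values. Multiply it by a Bernoulli likelihood for the $D_i$ with a free parameter, which changes the maximum only by a constant. The product is the likelihood of a law proportional to $\mu^d(1-\mu)^{1-d}e^{c_\vartheta+y}$ on the grid, where $\xi$, $s$ and the additive array $y$ vary freely and $\beta_c=\kappa+\logit s-\logit\rho$. Maximizing over $y$ leaves $N$ times
\begin{equation}\label{prof}
\ell_N(\vartheta)=\ell_N^{\rm pr}(\xi)+\PN c_\vartheta-\Phi_N(c_\vartheta),\qquad \ell_N^{\rm pr}(\xi)=\PN\{D\xi\T Z-\log(1+e^{\xi\T Z})\},
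\end{equation}
up to a constant. The \emph{nonparametric maximum likelihood estimator} $\check\vartheta$ maximizes \eqref{prof} over all $\xi$ and all $s\in[0,1]$.

To be efficient at points of all four types, we first estimate the type. Let $\{\mathcal G_j\}$ and $\{\mathcal E_k\}$ be countable generating $\pi$-systems for the two spaces, each containing the whole space. Define a linear map $M:\mathbb R^3\to\ell^2$ by
\[
M(1,t,t^2)\T=\{2^{-j-k}\Psi(t)(\mathcal G_j\times\mathcal E_k)\}_{j,k\ge1}.
\]
Let $\hat M$ be the same map computed from the empirical versions of $P_0$ and $P_1$. Let $J_N$ be $J$ with each endpoint moved by $N^{-1/4}$, outward if it belongs to $J$ and inward if not. The algorithm is as follows.

\begin{enumerate}
\item[Step 1.] Compute the ordinary logistic estimator $\tilde\xi$, which maximizes $\ell_N^{\rm pr}$, and the empirical version $\hat I$ of $I$ at $\tilde\xi$.

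\item[Step 2.] Count the singular values of $\hat M$ that exceed $N^{-1/4}$.
\begin{itemize}
\item If there are none, declare $P$ null, set $\hat\xi=\tilde\xi$ and $\hat\Gamma=0$, and stop.
\item If there are two, declare $P$ simple and set $\hat s=p_1/p_0$, where $(p_0,p_1,p_2)$ is the last right singular vector.
\item If there is one, let $(p_0,p_1,p_2)$ be the first right singular vector. If $|p_1^2-4p_0p_2|\le N^{-1/4}$, declare $P$ double and set $\hat s=-p_1/(2p_2)$. Otherwise declare $P$ simple or twin according as $p_0+p_1t+p_2t^2$ has one root $\hat s$ or two roots $\hat s<\hat s'$ in $J_N$.
\end{itemize}
Move each estimated root to the nearest point of $[0,1]$.

\item[Step 3.] Let $n$ be $K_s$, $K_s^2$ or $(K_s,K_{s'},(R_s-R_{s'})Z\T)\T$, according as $P$ was declared simple, double or twin. Let $\hat W$ and $\hat n$ be $W_s$ and $n$ evaluated at the estimates, and let $\Pi=\Pi_{(\tilde\xi,\hat s)}$. Write $f^\circ$ for the residual of an array $f$ after projection on the additive arrays in $L^2(\Pi)$.

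\item[Step 4.] Compute
\[
\hat B=\Pi(\hat W^\circ\hat n^{\circ\mathrm T})\{\Pi(\hat n^\circ\hat n^{\circ\mathrm T})\}^{-},\qquad
\hat\Gamma=\Pi\{(\hat W^\circ-\hat B\hat n^\circ)(\hat W^\circ-\hat B\hat n^\circ)\T\}.
\]
The generalized inverse discards eigenvalues below $\lambda_N=[\nu_N\{|Z|^2\min(1,|Z|^2/N)\}]^{1/2}$.

\item[Step 5.] Set $\hat\xi=\tilde\xi+(\hat I+\hat\Gamma)^{-1}(\PN-\Pi)(\hat W-\hat B\hat n)$.
\end{enumerate}
Let $\hat\theta$ be the $\theta$-part of $\hat\xi$. The event that some step is undefined has probability tending to zero, and on it we set $\hat\theta=0$.

\subsection{Semiparametric efficiency}

\begin{theorem}\label{th1}
The following statements hold at every $P\in\cP_J$.
\begin{enumerate}
\item[(i)] If an estimator of $\theta$ is regular and its limit law has a finite covariance matrix $\Sigma$, then $\Sigma-V$ is positive semidefinite.
\item[(ii)] The estimator $\hat\theta$ is regular, and
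\[
\sqrt N(\hat\theta-\theta)=\sqrt N\,\PN\phi+o_p(1)\to\operatorname{Normal}(0,V)
\]
in distribution. The $\theta$-block of $(\hat I+\hat\Gamma)^{-1}$ is consistent for $V$.
\item[(iii)] If $P$ is null, then $\Gamma=0$. Hence ordinary logistic regression is efficient at $P$, however short the interval $J$ is.
\end{enumerate}
\end{theorem}

At simple points one can usually dispense with the thresholds in this algorithm, and estimate the intercept as well. Let
\[
\tilde S=\begin{pmatrix}(D-\mu)Z+W_s^\perp\\-K_s^\perp\end{pmatrix},\qquad \mathcal I=P(\tilde S\tilde S\T),
\]
and let $A$ be the Jacobian of $\beta=(\beta_c,\theta\T)\T$ with respect to $\vartheta$.

\begin{theorem}\label{th2}
Let $J=(0,1)$. Suppose that $P$ is simple and that neither $P_0$ nor $P_1$ is a product measure. Then $\mathcal I$ is nonsingular, and \eqref{prof} has a global maximizer with probability tending to one. The estimator $\check\beta$ given by any measurable choice of maximizer is regular, and
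\[
\sqrt N(\check\beta-\beta)\to\operatorname{Normal}(0,A\mathcal I^{-1}A\T)
\]
in distribution. It is efficient for the whole vector $\beta$, in the sense of Theorem~\ref{th1}(i).
\end{theorem}

In the usual models, the hypothesis of Theorem~\ref{th2} holds as soon as both factors have an effect.

\begin{proposition}\label{affine}
Suppose that $E\in\mathbb R^q$ and that $z(g,e)$ is affine in $e$ for each $g$. Suppose also that the support of $E$ has nonempty interior, or that $q=1$ and the support has at least three points. Then every $P\in\cP_{(0,1)}$ that is not null satisfies the hypothesis of Theorem~\ref{th2}. The same holds with $G$ and $E$ interchanged.
\end{proposition}

It remains to treat an exactly known prevalence, $J=\{s\}$. In this case take $\Lambda=\cA$ in \eqref{seff} and in the definition of $\phi$. Compute $\hat\xi$ with $\hat s=s$, omitting Step 2 and the terms in $n$. With $e_1$ the first unit vector, put
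\[
\tau=Ie_1+P(W_s^\perp\mu^\perp),\qquad \omega=\tau\T(I+\Gamma)^{-1}\Seff+\mu-\mu^\perp-\rho,\qquad \gamma=P(\phi\omega)/P\omega^2 .
\]
Let $\hat\gamma$ be the plug-in estimator obtained by replacing $P$ and $\perp$ by $\Pi$ and $\circ$.

\begin{proposition}\label{known}
If $J=\{s\}$, then $\hat\theta-\hat\gamma\{\Pi_{(\hat\xi,s)}\mu_{\hat\xi}-\rho\}$ is regular and efficient at every $P\in\cP_J$. Its influence function is $\phi-\gamma\omega$.
\end{proposition}

\section{Examples}\label{sec:ex}

In this section $G$ and $E$ are real and $z=(g,e,ge)\T$. The null points are those with $\beta_1=\beta_3=0$ or $\beta_2=\beta_3=0$.

\emph{One factor takes at least three values.} Let $J=(0,1)$. By Proposition~\ref{affine}, maximum likelihood is efficient away from the null points, and by Theorem~\ref{th1}, logistic regression is efficient at them. Both experiments of Ma (2010) have designs of this kind. In the first, $G$ is binary with an unrestricted law, so $\check\beta$ is the estimator of Chatterjee and Carroll (2005). Theorem~\ref{th2} confirms Ma's conjecture in that setting.

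\emph{Both factors are binary.} Here $\cA$ has codimension one. At a point that is not null, $\Lambda$ contains a function that is not additive, so it contains every function of $x$. Thus $\Gamma=0$ at all points, in agreement with Chen and Chen (2011). The two exceptional types both occur. The additive risks $0.1,0.2,0.2,0.3$ give a double point. For a twin point, take two nearby positive product laws that differ in both marginals, and obtain $P_0$ and $P_1$ by extending the segment between them in both directions.

\emph{Exact and approximate knowledge of the prevalence.} Let $\theta=0$. Then $\mu=\rho$, $W_s=(\rho-s)Z$, and the only nonzero component of $Z^\perp$ is $(g-PG)(e-PE)$. If $s$ is known, then $\gamma=0$ and the bound for $\beta_3$ is
\[
[\{\rho(1-\rho)+(\rho-s)^2\}\operatorname{var}(G)\operatorname{var}(E)]^{-1}.
\]
If $s$ is only known to lie in an interval, the term $(\rho-s)^2$ disappears. For $\rho=0.5$ and $s=0.05$, the bound then increases by a factor of $1.81$. This comparison concerns regular estimators. When $J$ is short, a slightly biased estimator may have a smaller mean squared error.

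\section{Conclusion}\label{sec:conc}

The information that gene-environment independence provides is governed by the roots of the quadratic $\Psi$. Taking all the roots into account gives a bound at every point of the model, and Theorem~\ref{th1} shows that one estimator attains it throughout.

The results have some limits. They are pointwise in $P$, with regularity along paths, and we make no claim of uniformity near the null, double or twin points. At prevalence exactly $0$ or $1$ we need bounded regressors. We have treated predictors that are linear in $\theta$. Finally, a correct parametric restriction on the law of $G$ defines a smaller model, whose bound may be lower than $V$.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{The derivation of $\Seff$}

Let $\cT$ be the space of all $(D-R_s)h\T Z+m$, where $h$ is a vector and $m\in\Lambda$. It is closed and does not depend on the choice of $s\in\cS$.

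\begin{lemma}\label{tangent}
\textup{(a)} Along any path, $\xi_\epsilon=\xi+\epsilon h+o(\epsilon)$ for some $h$, and the score satisfies $f-(D-R_s)h\T Z\in\Lambda$.
\textup{(b)} The closed linear span of the scores is $\{f\in\cT:P(f\mid D)=0\}$.
\end{lemma}

\begin{proof}
(a) Write $f_d=f(d,\cdot)$. Differentiability in quadratic mean implies that $\epsilon^{-1}\log(dP_d^\epsilon/dP_d)\to f_d$ in probability. By \eqref{mu}, $\epsilon^{-1}(\xi_\epsilon-\xi)\T Z\to f_1-f_0$ in probability. The components of $Z$ are linearly independent, so $\epsilon^{-1}(\xi_\epsilon-\xi)$ has a limit $h$, and $f_1-f_0=h\T Z$.

Pass to a sequence along which $s_\epsilon\to s\in J$. In total variation, $P_d^\epsilon=(1+\epsilon f_d)P_d+o(\epsilon)$. The population law on the path is therefore
\[
F_{s_\epsilon}+\epsilon mF_s+o(\epsilon),\qquad m=(1-R_s)f_0+R_sf_1=f-(D-R_s)h\T Z .
\]
This law is a product measure. Hence $s\in\cS$, and for $a,b$ as in \eqref{quad},
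\[
\Psi(s_\epsilon)(ab)+\epsilon F_s(mab)=o(\epsilon).
\]
If $s$ is a simple root, choose $a,b$ with $F_s(K_sab)\ne0$. By \eqref{quad}, $(s_\epsilon-s)/\epsilon$ has a finite limit $\dot s$. Using all $a,b$ then shows that $m+\dot sK_s$ is additive. If $s$ is a double root, the same argument shows that $(s_\epsilon-s)^2/\epsilon$ has a finite limit $t$ and that $m-tuv$ is additive. Note that $uv-K_s^2/2$ is additive. If $P$ is null, then $\Psi\equiv0$ and $m$ is additive. In each case $m\in\Lambda$.

(b) Fix $s\in\cS$, a vector $h_\theta$, a bounded additive function $y$, and a number $\dot s$ such that $s_\epsilon=s+\epsilon\dot s\in J$ for small $\epsilon\ge0$. Let $\theta_\epsilon=\theta+\epsilon h_\theta$, and let $F^\epsilon$ be the product probability measure proportional to $e^{\epsilon y}F_s$. Put
\begin{equation}\label{path}
P_d^\epsilon=L_{\xi_\epsilon}^d\,(1-s_\epsilon+s_\epsilon L_{\xi_\epsilon})^{-1}F^\epsilon,\qquad d=0,1.
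\end{equation}
These are probability measures if and only if $F^\epsilon K_{\xi_\epsilon,s_\epsilon}=0$. Since $\partial K/\partial\kappa>0$, the implicit function theorem gives a differentiable solution $\kappa_\epsilon$. The square roots of the densities with respect to $F_s$ have difference quotients bounded by $C|Z|$. So \eqref{path} is a path, with score
\begin{equation}\label{score}
(D-R_s)h\T Z-\dot sK_s+y+\text{constant}.
\end{equation}
The first component of $h$ and the constant are the unique values that make $P(f\mid D)=0$, because $P(D-R_s\mid D=1)>P(D-R_s\mid D=0)$. Thus every function of the form \eqref{score} that is centred given $D$ is a score or the negative of one.

At a double point, let $\delta=\pm\sqrt\epsilon$, with the sign chosen so that $s_\epsilon=s+\delta\in J$. Use \eqref{path} with $\theta_\epsilon=\theta$ and $F^\epsilon=(1+\delta u)(1+\delta v)F_s$. Since $K_{\xi,s_\epsilon}=K_s/(1+\delta K_s)$ and $F_s(uvK_s)=0$,
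\[
F^\epsilon K_{\xi,s_\epsilon}=\epsilon F_s\{uvK_s/(1+\delta K_s)\}=O(\epsilon^{3/2}).
\]
Hence $\kappa_\epsilon-\kappa=O(\epsilon^{3/2})$, and $dP_d^\epsilon/dP_d=1+\epsilon uv+O(\epsilon^{3/2})$ uniformly. So $uv$ is a score.

For each $s$, the functions \eqref{score}, with $\dot s$ of either sign, form a linear space. By \eqref{id} it contains $1$ and $D$, so it is preserved by the continuous map $f\mapsto f-P(f\mid D)$. These spaces, together with $uv$ at a double point, span a dense subspace of $\cT$. With part (a), this proves (b).
\end{proof}

An element $f=(D-R_s)h\T Z+m$ of $\cT$ can be written as $(D-\mu)h\T Z+h\T W_s+m$. Therefore $P(\Seff f)=(I+\Gamma)h$, and
\begin{equation}\label{grad}
P(\phi f)=h_\theta,
\end{equation}
where $h_\theta$ is the $\theta$-part of $h$. Both $1$ and $D=(D-R_s)+R_s$ lie in $\cT$ and have $h_\theta=0$, so $P(\phi\mid D)=0$. The components of $\phi$ lie in $\cT$. By Lemma~\ref{tangent}, they lie in the closed span of the scores.

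\subsection*{Linearization of the matrix scaling}

Let $\nu=P^G\otimes P^E$ and $r=dP^X/d\nu$. For $s\in\cS$ we have $P^X=e^{c_\vartheta}F_s$, with $c_\vartheta$ bounded and $F_s$ a product. Hence $\log r$ is bounded and $\log r-c_\vartheta$ is additive. In particular, the law of every pair $(G_i,E_j)$, including $i=j$, is at most $C\nu$. Let $\|\cdot\|_N$ be the norm of $L^2(\nu_N)$. Let $\|k\|_*$ be the norm of the projection of $k$ on the additive arrays in that space.

\begin{lemma}\label{grid}
\textup{(a)} If $f\in L^1(\nu)$, then $\mathbb E\nu_N|f|\le C\nu|f|$ and $\nu_Nf\to\nu f$ in probability.
\textup{(b)} If $k\in L^2(\nu)$ integrates to zero in each argument separately, then $\|k\|_*=O_p(N^{-1/2})$ and $\nu_Nk=o_p(N^{-1/2})$.
\end{lemma}

\begin{proof}
(a) The bound follows from the preceding remark. Convergence holds for a product $a(g)b(e)$ of bounded functions, since $\nu_N(ab)=\PN a\,\PN b$. The span of such products is dense in $L^1(\nu)$.

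(b) The quantity $\|k\|_*^2$ is at most the mean square of the row means plus the mean square of the column means. In the row mean $N^{-1}\sum_jk(G_i,E_j)$, replace $E_i$ by an independent copy. The change has second moment at most $CN^{-2}\nu k^2$. Given $G_i$, the new row mean has independent terms, mean $\int k(G_i,e)\,dP^E=0$, and variance at most $N^{-1}\int k^2(G_i,e)\,dP^E$. Columns are treated in the same way. Hence $\mathbb E\|k\|_*^2\le C\nu k^2/N$.

Next, $k$ is an $L^2(\nu)$ limit of finite sums of products $ab$ of centred functions. Each such product has $\nu_N(ab)=O_p(N^{-1})$. The remainder $k'$ satisfies $\mathbb E(\nu_Nk')^2\le\mathbb E\|k'\|_*^2\le C\nu k'^2/N$, where $\nu k'^2$ is arbitrarily small.
\end{proof}

\begin{lemma}\label{lin}
Let $\vartheta=(\xi,s)$ with $s\in\cS$, and let $\hat\vartheta\to\vartheta$ in probability. Put $\Pi=\Pi_{\hat\vartheta}$ and $\delta_N=N^{-1/2}+|\hat\vartheta-\vartheta|$. Let $f_\alpha(x)$ be continuously differentiable in a Euclidean parameter $\alpha$ near $\alpha_0$, with $|f_\alpha|\le C|Z|$ and $|\partial f_\alpha/\partial\alpha|\le C|Z|^2$. Write $f=f_{\alpha_0}$ and $\hat f=f_{\hat\alpha}$, where $\hat\alpha-\alpha_0=O_p(\delta_N)$. Then:
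\begin{enumerate}
\item[(a)] The scaled array is $\varpi=re^\zeta$, where $\|\zeta\|_N=O_p(\delta_N)$ and, with probability tending to one, $\max|\zeta|\le C$. Moreover, $\Pi f'\to Pf'$ in probability for every $f'\in L^1(P^X)$.
\item[(b)] $(\PN-\Pi)\hat f=\PN f^\perp-P(f^\perp\dot c_\vartheta\T)(\hat\vartheta-\vartheta)+o_p(\delta_N)$.
\item[(c)] $\Pi(\hat f^\circ-f^\perp)^2=o_p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\Delta=c_{\hat\vartheta}-c_\vartheta$ and $r'=re^\Delta$. Then $\|\Delta\|_N=O_p(\delta_N)$, and we may assume that $|\log r'|\le C_0$. The scaled array is $\varpi=r'e^y$ with $y_{ij}=u_i+v_j$. Let $\bar U$ and $\bar V$ be the means of the $e^{u_i}$ and of the $e^{v_j}$. The row, column and overall means of $\varpi$ equal one, so $|u_i+\log\bar V|$, $|v_j+\log\bar U|$ and $|\log(\bar U\bar V)|$ are all at most $C_0$. Hence $|y|\le3C_0$. Since $\nu_N(\varpi y)=\nu_Ny$,
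\[
C^{-1}\|y\|_N^2\le\nu_N\{r'(e^y-1)y\}=\nu_N\{(1-r')y\}\le(\|r-1\|_*+C\|\Delta\|_N)\|y\|_N .
\]
Lemma~\ref{grid}(b) applies to $r-1$ and gives $\|y\|_N=O_p(\delta_N)$. Take $\zeta=\Delta+y$. The last assertion follows from Lemma~\ref{grid}(a) by truncating $f'$.

(b) First replace $\hat f$ by $f$. Since $\PN$ and $\Pi$ agree on additive functions,
\[
(\PN-\Pi)f=\PN f^\perp-\nu_N(ke^\zeta),\qquad k=rf^\perp .
\]
The function $k$ integrates to zero in each argument, because $f^\perp$ has conditional mean zero given $G$ and given $E$. Expand $e^\zeta=1+y+\Delta+O(\zeta^2)$. By Lemma~\ref{grid}(b),
\[
\nu_Nk=o_p(N^{-1/2}),\qquad |\nu_N(ky)|\le\|k\|_*\|y\|_N=o_p(\delta_N).
\]
By the mean value theorem, Lemma~\ref{grid}(a) and dominated convergence with envelope $C|k||Z|$,
\[
\nu_N(k\Delta)=P(f^\perp\dot c_\vartheta\T)(\hat\vartheta-\vartheta)+o_p(\delta_N).
\]
For every $t>0$,
\[
\nu_N(|k|\zeta^2)\le t\|\zeta\|_N^2+C\|k1_{\{|k|>t\}}\|_N\|\zeta\|_N .
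\]
Letting $N\to\infty$ and then $t\to\infty$ shows that the left side is $o_p(\delta_N)$. This proves (b) for $f$.

Now let $\dot f=\partial f_\alpha/\partial\alpha$ at $\alpha_0$. By dominated convergence with envelope $C|Z|^2$,
\[
(\PN-\Pi)(\hat f-f)=\{(\PN-\Pi)\dot f+o_p(1)\}\T(\hat\alpha-\alpha_0),
\]
and this is $o_p(\delta_N)$ by (a).

(c) The difference $\hat f^\circ-f^\perp$ equals $(\hat f-f)^\circ$ minus the projection of $f^\perp$ on the additive arrays in $L^2(\Pi)$. The first term tends to zero in $L^2(\Pi)$ by dominated convergence. For the second, every additive $y'$ satisfies
\[
|\Pi(f^\perp y')|\le\{\|k\|_*+\|k(e^\zeta-1)\|_N\}\|y'\|_N .
\]
The factor in braces is $o_p(1)$ by Lemma~\ref{grid}, part (a) and truncation of $k$. The norms of $L^2(\Pi)$ and $L^2(\nu_N)$ are equivalent by (a), which completes the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{th1}}

(i) We use the usual argument for tangent cones (compare van der Vaart (1998), Theorem 25.20). Take a path with score $f$, and let $t\ge0$. Local asymptotic normality in each of the two samples shows that the log likelihood ratio at $\epsilon=t/\sqrt N$ is $t\sqrt N\PN f-t^2Pf^2/2+o_p(1)$.

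Let $T_N$ be regular, and let $f_1,\dots,f_l$ be scores. Along a subsequence, $\sqrt N(T_N-\theta,\PN f_1,\dots,\PN f_l)$ converges in law under $P$ to some $(U,Y_1,\dots,Y_l)$. Regularity, Le Cam's third lemma and \eqref{grad} give
\[
\mathbb E\{U\exp(tY_j-t^2Pf_j^2/2)\}=\mathbb EU+tP(\phi f_j),\qquad t\ge0.
\]
Differentiating at $t=0$ gives $\operatorname{cov}(U,Y_j)=P(\phi f_j)$. Regressing $U$ on the $Y_j$ shows that $\Sigma$ is at least the covariance of the projection of $\phi$ on the span of $f_1,\dots,f_l$. Since $\phi$ lies in the closed span of all scores, (i) follows.

(iii) Let $P$ be null, let $s$ be interior to $J$, and let $f\in L^2(P^X)$ be orthogonal to $\Lambda$. The function $t\mapsto P\{f(R_t-R_s)Z\}$ is analytic in the strip $0<\operatorname{Re}t<1$, because $R_t$ is analytic there and locally bounded uniformly in $x$. It vanishes on the interior of $J$, and so it vanishes at $t=\rho$. Since $R_\rho=\mu$, this says that $P(fW_s)=0$. Hence the components of $W_s$ lie in $\Lambda$, and $\Gamma=0$.

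(ii) The criterion $\ell_N^{\rm pr}$ is concave and $P|Z|^2<\infty$, so the standard expansion of the logistic estimator holds:
\begin{equation}\label{pros}
I(\tilde\xi-\xi)=\PN\{(D-\mu)Z\}+o_p(N^{-1/2}).
\end{equation}

We next check Step 2. Computing second moments gives $\|\hat M-M\|=O_p(N^{-1/2})$. Thus the rank of $M$ is found with probability tending to one, and singular vectors belonging to simple singular values are estimated at rate $N^{-1/2}$, up to sign. The kernel of $M$ contains $(1,t,t^2)\T$ exactly when $\Psi(t)=0$, and it also contains $(0,1,2t)\T$ when $t$ is a double root. So the rank is at most two, and there are three cases.
\begin{itemize}
\item Rank zero means that $P$ is null.
\item Rank two means that $\Psi$ has a single root $s$, which is simple, and the kernel is spanned by $(1,s,s^2)\T$.
\item Rank one means that $\Psi(t)$ is a fixed measure times a real polynomial, whose coefficients form the first right singular vector. The discriminant is estimated at rate $N^{-1/2}$, and so are the simple roots, or the vertex if the discriminant is zero. If the polynomial is linear, any additional estimated root tends to infinity. A root lies in $J$ if and only if its estimate lies in $J_N$ with probability tending to one.
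\end{itemize}
Hence the type is found with probability tending to one, and $\hat s$ and $\hat s'$ are root-$N$ consistent. At a null point, the expansion in (ii) now follows from \eqref{pros} and (iii).

At any other point, $\Lambda$ is spanned by $\cA$ and the components of $n$. Therefore $W^*=W_s^\perp-Bn^\perp$, where $B=P(W_s^\perp n^{\perp\mathrm T})\Omega^+$, $\Omega=P(n^\perp n^{\perp\mathrm T})$, and $\Omega^+$ is the Moore--Penrose inverse. By Lemma~\ref{lin}(a) and (c), the Gram matrices in Step 4 are consistent.

By Lemma~\ref{grid}(a), $\lambda_N\to0$ in probability. Also $|\hat n-n|\le O_p(1)\min(|Z|,|Z|^2/\sqrt N)$, so $\Pi|\hat n-n|^2=O_p(\lambda_N^2)$. If $p$ is in the kernel of $\Omega$, then $p\T n$ is additive, and so
\[
\Pi(p\T\hat n^\circ)^2\le|p|^2\,\Pi|\hat n-n|^2=|p|^2\,o_p(\lambda_N).
\]
By the minimax characterization of eigenvalues, Step 4 discards exactly $\dim\ker\Omega$ eigenvalues with probability tending to one. It follows that $\hat B\to B$ and $\hat\Gamma\to\Gamma$ in probability.

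Apply Lemma~\ref{lin}(b) to each component of $\hat W$ and $\hat n$. Since $P(W^*W_s\T)=\Gamma$ and $P(W^*K_s)=0$,
\[
(\PN-\Pi)(\hat W-\hat B\hat n)=\PN W^*-\Gamma(\tilde\xi-\xi)+o_p(N^{-1/2}).
\]
Substituting this and \eqref{pros} into Step 5 gives
\[
(I+\Gamma)(\hat\xi-\xi)=\PN\Seff+o_p(N^{-1/2}),
\]
which is the stated expansion.

At every point, $P(\phi\mid D)=0$, so the central limit theorem in the two samples gives the limit $\operatorname{Normal}(0,V)$. Under a path, Le Cam's third lemma shifts this limit by $P(\phi f)$. By \eqref{grad} the shift is the derivative of $\theta$ along the path. Hence $\hat\theta$ is regular. \qed

\subsection*{Proof of Theorem~\ref{th2}}

Write $\vartheta_0=(\xi_0,s_0)$ for the true value, and $c_0$, $\varpi_0$, $\Pi_0$ for the corresponding quantities. Let $m_N(\vartheta)=\PN c_\vartheta-\Phi_N(c_\vartheta)$. We first prove consistency.

For any positive array $\varpi$ with unit row and column means, Jensen's inequality gives $\Phi_N(c)\ge\nu_N\{\varpi(c-\log\varpi)\}$, with equality when $\varpi$ is the scaling of $c$. Let $a(g)$ and $b(e)$ be bounded, and put $a_N=a-\PN a$ and $b_N=b-\PN b$. We apply the inequality to $\varpi=\varpi_0+ta_Nb_N$. The array $\varpi_0$ is bounded away from zero, and $\log\varpi_0-c_0$ is additive. Hence, for all small $t\ge0$ and all $\vartheta$,
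\begin{equation}\label{upper}
m_N(\vartheta)-m_N(\vartheta_0)\le(\PN-\Pi_0)(c_\vartheta-c_0)-t\,\nu_N\{a_Nb_N(c_\vartheta-c_0)\}+Ct^2 .
\end{equation}

For every $s\in[0,1]$, $c_\vartheta$ is a Lipschitz function of $Z$ with constant $|\xi|$, because $|\mu-R_s|\le1$. By Lemma~\ref{lin}(a), the laws of $Z$ under $\PN$ and under $\Pi_0$ converge in probability to its law under $P$, weakly and with first absolute moments. Their Wasserstein-$1$ distance is therefore $o_p(1)$. So the first term on the right of \eqref{upper} is at most $(1+|\xi|)o_p(1)$, uniformly in $\vartheta$.

Fix $\delta>0$. By concavity there is $\delta'>0$ such that, with probability tending to one,
\[
\ell_N^{\rm pr}(\xi)-\ell_N^{\rm pr}(\xi_0)\le-\delta'|\xi-\xi_0|\qquad\text{whenever }|\xi-\xi_0|\ge\delta .
\]
Taking $t=0$ in \eqref{upper} shows that $\ell_N(\vartheta)<\ell_N(\vartheta_0)$ for all such $\xi$. Since $\ell_N$ is continuous, a maximizer exists, and $\check\xi\to\xi_0$ in probability.

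Now fix $s_1\in[0,1]$ with $s_1\ne s_0$, and let $\Delta_1=c_{(\xi_0,s_1)}-c_0\in L^1(\nu)$. By hypothesis $F_{s_1}=e^{-\Delta_1}F_{s_0}$ is not a product, so $\Delta_1$ is not additive. Choose bounded $a,b$, centred under $\nu$, with $\nu(ab\Delta_1)=2\eta>0$. The function $c_\vartheta$ is continuous in $\vartheta$ and locally bounded by $C|Z|$. By Lemma~\ref{grid}(a), with probability tending to one,
\[
\nu_N\{a_Nb_N(c_\vartheta-c_0)\}\ge\eta
\]
throughout a fixed neighbourhood of $(\xi_0,s_1)$. Since $\sup\ell_N^{\rm pr}-\ell_N^{\rm pr}(\xi_0)=o_p(1)$, \eqref{upper} gives $\ell_N(\vartheta)-\ell_N(\vartheta_0)\le-t\eta+Ct^2+o_p(1)$ on that neighbourhood. For small fixed $t$, this is negative with probability tending to one. Finitely many such neighbourhoods cover $\{\xi_0\}\times\{s\in[0,1]:|s-s_0|\ge\delta\}$. Hence $\check s\to s_0$ in probability.

The maximizer is thus interior with probability tending to one. The minimum defining $\Phi_N$ is nondegenerate modulo constants, so $\Phi_N(c_\vartheta)$ is differentiable with gradient $\Pi_\vartheta\dot c_\vartheta$. By Lemma~\ref{lin}(b), the likelihood equation becomes
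\[
0=\begin{pmatrix}\PN\{(D-\mu_{\check\xi})Z\}\\0\end{pmatrix}+(\PN-\Pi_{\check\vartheta})\dot c_{\check\vartheta}
=\PN\tilde S-\mathcal I(\check\vartheta-\vartheta_0)+o_p(N^{-1/2}+|\check\vartheta-\vartheta_0|).
\]
Here $\mathcal I=\operatorname{diag}(I,0)+P(\dot c^\perp\dot c^{\perp\mathrm T})$. It is nonsingular because $I$ is positive definite and $K_{s_0}^\perp\ne0$. So $\check\beta$ has influence function $A\mathcal I^{-1}\tilde S$, whose components lie in $\cT$.

For $f=(D-R_{s_0})h\T Z-\dot sK_{s_0}+y$ with $y\in\cA$, we have $P(A\mathcal I^{-1}\tilde Sf)=A(h\T,\dot s)\T$. If $f$ is the score of a path, the proof of Lemma~\ref{tangent}(a) shows that this is the derivative of $\beta$. It vanishes for $f=1$. It also vanishes for $f=D$, where $h=e_1$ and $\dot s=-s_0(1-s_0)$. The influence function is therefore centred given $D$. Its limit law, regularity and efficiency follow as in Theorem~\ref{th1}. \qed

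\subsection*{Proof of Proposition~\ref{affine}}

Let $s\in(0,1)$ be a root of $\Psi$, and suppose that the conclusion fails. Then $\chi(L)$ is additive, where either
\[
\chi(L)=K_s,\qquad\text{or}\qquad\chi(L)=\log\frac{1-s'+s'L}{1-s+sL}\quad\text{for some }s'\in[0,1],\ s'\ne s .
\]
In both cases $\chi$ is continuous and strictly monotone. In the first case, put $s'=s$.

Write $L_i=L(g_i,\cdot)$. By Fubini's theorem and continuity in $e$, for almost every pair $(g_0,g_1)$ the difference $\chi(L_1)-\chi(L_0)$ equals a constant $b$ on the support of $E$. Since $P$ is not null, we can choose the pair so that $L_0$ is not constant and $L_1\not\equiv L_0$. If $q>1$, restrict $e$ to a line through an interior point of the support at which $L_0\ne L_1$, in a direction along which $L_0$ varies. We obtain distinct functions $L_i(t)=A_ie^{\gamma_it}$, with $\gamma_0\ne0$, such that $\chi(L_1)-\chi(L_0)=b$ at three values of $t$.

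If $b=0$, then $L_0=L_1$ at three points, which is impossible. If $\gamma_0\gamma_1\le0$, the difference is strictly monotone in $t$, which is also impossible. In the remaining case, clearing denominators gives
\[
b'\{(1-s)(1-s')+ss'L_0L_1\}+b_0L_0+b_1L_1=0
\]
at three points, for constants $b'\ne0$, $b_0$ and $b_1$. The exponents $0$ and $\gamma_0+\gamma_1$ lie strictly on either side of $\gamma_0$ and $\gamma_1$. Their coefficients are not both zero and do not have opposite signs. The coefficients, ordered by exponent, thus change sign at most twice. By Descartes' rule, a nonzero exponential sum has no more real zeros than sign changes (P\'olya and Szeg\H o (1976), Part V). This is a contradiction. \qed

\subsection*{Proof of Proposition~\ref{known}}

Lemma~\ref{tangent} holds with $\Lambda=\cA$. Indeed, $s_\epsilon=s$ in part (a), so $m$ is additive. In part (b) take $\dot s=0$, and note that the two constants in \eqref{score} depend continuously on $y$. Identity \eqref{grad} still holds, but $D$ need not lie in $\cT$.

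The space $\cT$ is the orthogonal sum of $\cA$ and the span of the components of $\Seff$. Since $P(\Seff D)=\tau$, the function $\omega$ is the projection of $D-\rho$ on $\cT$. It is not zero, because $P\{(D-\rho)(D-R_s)\}>0$. Thus $\phi-\gamma\omega$ has components in $\cT$ and is orthogonal to $1$ and $D$. It satisfies \eqref{grad} for every score, since scores are orthogonal to $\omega$. By the proof of Theorem~\ref{th1}, an estimator with this influence function is regular and efficient.

That proof also gives $\hat\xi-\xi=(I+\Gamma)^{-1}\PN\Seff+o_p(N^{-1/2})$. By Lemma~\ref{lin}(b),
\begin{align*}
\Pi_{(\hat\xi,s)}\mu_{\hat\xi}-\rho&=\PN\mu_{\hat\xi}-\rho-(\PN-\Pi_{(\hat\xi,s)})\mu_{\hat\xi}\\
&=\PN(\mu-\mu^\perp-\rho)+\tau\T(\hat\xi-\xi)+o_p(N^{-1/2})=\PN\omega+o_p(N^{-1/2}).
\end{align*}
Finally, $P(\phi\omega)$ is the $\theta$-part of $(I+\Gamma)^{-1}\tau$, and $P\omega^2=\tau\T(I+\Gamma)^{-1}\tau+P(\mu-\mu^\perp-\rho)^2$. The plug-in versions of both are consistent by Lemma~\ref{lin}(a) and (c). Hence $\hat\gamma\to\gamma$ in probability, and the estimator has the stated influence function. \qed

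\end{document}
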